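\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{REM}[TEO]{Remark}

\newcommand\proj{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\cO{\mathcal O}

\begin{document}

\title{Short proofs of some results on the second Gaussian map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colombo and Frediani proved that the image of the second Gaussian map of a
curve which is neither hyperelliptic nor trigonal has no base points. We give
a short proof which uses only Riemann--Roch, Serre duality and Clifford's
theorem, and which has no exceptional cases. We also give direct proofs of
their results on curves in a product of two curves and on hyperelliptic and
trigonal curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g$, and let $I_2(K_X)$
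be the space of quadrics through its canonical image. The second Gaussian map
$\mu_2:I_2(K_X)\rightarrow H^0(4K_X)$ is induced by the second fundamental
form of the period map (\cite{cpt}). Its values at a point $P\in X$ govern the
holomorphic sectional curvature of $M_g$ along the Schiffer variation at $P$
(\cite{cf2}). For the general curve it has maximal rank (\cite{ccm}).

In \cite{cf} Colombo and Frediani found curves on a product of two curves for
which $\mu_2$ is surjective, and computed its rank for hyperelliptic and
trigonal curves. They then proved the following (\cite{cf}, Theorem 6.1),
which we take as the main theorem: \emph{if $X$ has genus $g\geq5$ and is
neither hyperelliptic nor trigonal, then for every $P\in X$ there is
$Q\in I_2(K_X)$ with $\mu_2(Q)(P)\neq0$.} Our chief purpose is to give an
elementary proof of it.

The original proof starts from a pair of residual base point free pencils of
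degree $g-1$, provided by \cite{ckm}, and deforms them until neither is
ramified at $P$. Curves of genus 5 and plane quintics need arguments of their
own. Two other routes are shorter, but each goes through a deeper theorem.
Colombo, Frediani and Pirola (\cite{cfp}) prove a more general result on
Schiffer variations, which contains the main theorem when the Clifford index
is at least 2. In that case it rests on the projective normality of $K_X-P$
(cf.\ \cite{gl}). Alternatively, $\mu_2(Q)(P)=0$ means that $Q$ contains the
tangent line at $P$, so one can appeal to the Enriques--Babbage theorem on the
intersection of the quadrics through a canonical curve (\cite{acgh}, Ch.~III,
\S3). On both routes the plane quintic is again a separate case.

Our proof uses none of these results. Take a holomorphic form $\omega$ with a
simple zero at $P$. A relation $\omega^2=\sum\sigma_i\tau_i$ among holomorphic
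forms, in which every $\sigma_i$ vanishes twice at $P$, is a quadric with
$\mu_2(Q)(P)\neq0$. So it is enough that the multiplication map
$$H^0(K_X-2P)\otimes H^0(K_X)\rightarrow H^0(2K_X-2P)$$
be surjective. If it is not, then $K_X-2P$ is a sum of two divisors with many
sections, and a minimal such decomposition produces a pencil of degree at most
3. No general position or deformation argument is involved, and all curves are
treated at once.

The surjectivity of this map is not new, since it can also be deduced from
Green's results on Koszul cohomology (\cite{green}, \S4.b). The two devices in
our proof of it are borrowed as well. Green and Lazarsfeld (\cite{gl}) study
multiplication maps through rank two extensions, and the passage from two
divisors to their minimum and maximum comes from the usual proof of Clifford's
theorem (\cite{ha}, IV.5.4). What we add is the reduction to this particular
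map, and the observation that for it these two devices suffice.

The sections follow the order of \cite{cf}.

Section 2 contains the local formulas for $\mu_2$.

Section 3 treats curves in a product. The gain here is modest: we keep the two
vanishing computations of \cite{cf}, and replace the Gaussian maps of the
surface and of its factors by a short induction.

Section 4 computes the rank for hyperelliptic and trigonal curves by counting
monomials, without the results of \cite{md} and \cite{br} on scrolls.

Section 5 proves the main theorem. It depends only on the definition
(\ref{def}) and can be read first.

\section{The second Gaussian map}

We write $K=K_X$, and use additive notation for line bundles on curves. The
space $I_2(K)$ is the kernel of $S^2H^0(K)\rightarrow H^0(2K)$. Let
$Q=\sum\sigma_i\odot\tau_i\in I_2(K)$, and write $\sigma_i=f_i\,dz$,
$\tau_i=h_i\,dz$ in a local coordinate $z$. The second Gaussian map is given by
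\begin{equation}
\label{def}
\mu_2(Q)=-\sum_i f_i'h_i'\,(dz)^4 .
\end{equation}

Two sections $s_0,s_1$ of a line bundle $A$ have a Wronskian
$$w(s_0,s_1)=s_0\,ds_1-s_1\,ds_0\in H^0(K+2A).$$
It vanishes at a point exactly when some nontrivial combination of $s_0,s_1$
vanishes there to order at least 2. If $t_0,t_1\in H^0(K-A)$, the identity
$$(s_0t_1)'(s_1t_0)'-(s_0t_0)'(s_1t_1)'=(s_0s_1'-s_1s_0')(t_0t_1'-t_1t_0')$$
gives the formula of \cite{cf}, Lemma 2.2:
\begin{equation}
\label{four}
\mu_2(s_0t_0\odot s_1t_1-s_0t_1\odot s_1t_0)=w(s_0,s_1)\,w(t_0,t_1).
\end{equation}

\begin{REM}
\label{semi}
By Noether's theorem $\dim I_2(K)=\binom{g-2}{2}$ for every non-hyperelliptic
curve. Hence the rank of $\mu_2$ is lower semicontinuous on the
non-hyperelliptic locus of $M_g$.
\end{REM}

\section{Surjectivity}

We now prove Theorem 3.1 of \cite{cf}. Its analogue for the first Gaussian map
is due to Wahl (\cite{wahl}), and higher Gaussian maps are treated in
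\cite{ffl}.

Let $L$ be a line bundle on a smooth curve $Y$ of genus $h$. Denote by
$G_n(L)\subset H^0(2L+nK_Y)$ the span of all products $u^2w_1\cdots w_n$, where
$w_j$ is the Wronskian of two sections of some line bundle $A_j$ and
$u\in H^0(L-A_1-\dots-A_n)$. Since $w(ut_0,ut_1)=u^2w(t_0,t_1)$, formula
(\ref{four}) shows that $G_2(K_Y)$ lies in the image of $\mu_2$. The next lemma
is a variant of a case of \cite{bel}, Theorem 1.7, and the use of auxiliary
pencils comes from that paper.

\begin{LEM}
\label{wron}
If $\deg L\geq(n+2)(h+1)-1$, then $G_n(L)=H^0(2L+nK_Y)$.
\end{LEM}

\begin{proof}
For $n=0$ this is Castelnuovo's theorem that $S^2H^0(L)\rightarrow H^0(2L)$ is
onto when $\deg L\geq2h+1$ (\cite{mum}). Let $n\geq1$. Every curve of genus $h$
carries a pencil of degree at most $\lfloor(h+3)/2\rfloor\leq h+1$
(\cite{acgh}, Ch.~V). Let $A_1$ be its line bundle and $w_1\neq0$ its
Wronskian. Let $A_2$ be a general line bundle of degree $h+1$. Then
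$h^0(A_2)=2$, and $h^0(A_2-2q)=0$ for each zero $q$ of $w_1$. So the Wronskian
$w_2$ of $|A_2|$ has no zero in common with $w_1$.

Put $N=2L+nK_Y$ and $M=N-2K_Y-2A_1-2A_2$. We get an exact sequence
$$0\rightarrow M\rightarrow\bigoplus_{j=1,2}(N-K_Y-2A_j)
\xrightarrow{(w_1,w_2)}N\rightarrow0 .$$
The bundle $M$ is general of degree at least $(4n-3)h+1>h-1$, so $H^1(M)=0$.
Therefore $H^0(N)=\sum_jw_jH^0(2(L-A_j)+(n-1)K_Y)$. By induction this equals
$\sum_jw_jG_{n-1}(L-A_j)$, which lies in $G_n(L)$.
\end{proof}

For $i=1,2$ let $C_i$ be a smooth curve of genus $g_i$ with canonical bundle
$K_i$, and let $D_i$ be a divisor of degree $d_i$ on it. Let $p_1,p_2$ be the
projections of $Z=C_1\times C_2$.

\begin{TEO}
Suppose that $g_1\geq2$ and $d_i\geq2g_i+5$ for $i=1,2$. If $g_2=0$, suppose
also that $d_2\geq7$ and $d_2(g_1-1)>2d_1$. Then $\mu_2$ is surjective for every
smooth $C\in|p_1^*D_1+p_2^*D_2|$, and for the general curve of genus
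$1+(g_2-1)d_1+(g_1-1)d_2+d_1d_2$.
\end{TEO}

\begin{proof}
Put $L_i=K_i+D_i$, so that $\deg L_i\geq4g_i+3$ and
$K_C=(L_1\boxtimes L_2)_{|C}$. Consider
$$\mathcal F=S^2\Omega^1_Z\otimes(L_1\boxtimes L_2)^{\otimes2}
=\bigoplus_{a+b=2}(2L_1+aK_1)\boxtimes(2L_2+bK_2)$$
and the restriction of differentials $r:H^0(\mathcal F)\rightarrow H^0(4K_C)$.
By Lemma \ref{wron}, $H^0(\mathcal F)=\bigoplus G_a(L_1)\otimes G_b(L_2)$.
Wronskians pull back to Wronskians, so the image of $r$ lies in $G_2(K_C)$. It
remains to check, as in \cite{cf}, that $r$ is onto.

The summands of $\mathcal F(-C)$ are
$(D_1+(a+2)K_1)\boxtimes(D_2+(b+2)K_2)$. Each factor has degree greater than
$2g_i-2$; for $g_2=0$ this uses $d_2\geq7$. So $H^1(\mathcal F(-C))=0$ by
K\"unneth, and $H^0(\mathcal F)$ maps onto $H^0(\mathcal F_{|C})$. By the
conormal sequence, the surjection $\mathcal F_{|C}\rightarrow4K_C$ has kernel
$\bigoplus_i(K_C+(K_Z+p_i^*K_i)_{|C})$. This has no $H^1$, because the two
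degrees
$$4(g_1-1)d_2+2(g_2-1)d_1,\qquad 2(g_1-1)d_2+4(g_2-1)d_1$$
of $(K_Z+p_i^*K_i)_{|C}$ are positive. Hence $r$ is onto.

Since the $D_i$ and $L_i$ are very ample, smooth curves $C$ exist and are not
hyperelliptic. The last assertion follows from adjunction and Remark
\ref{semi}.
\end{proof}

\section{Hyperelliptic and trigonal curves}

Let $X$ be hyperelliptic of genus $g\geq3$, or trigonal (and not hyperelliptic)
of genus $g\geq5$. Let $x:X\rightarrow\proj^1$ be the map of degree 2 or 3,
normalized so that the fibre $F$ over $\infty$ is reduced. In this section a
prime denotes $d/dx$. It is classical that $I_2(K)$ is spanned by the quadrics
$s\odot xt-t\odot xs$ with $s,t\in H^0(K-F)$ (\cite{am}). By (\ref{four}), the
image of $\mu_2$ vanishes at the ramification points of $x$, and it is spanned
by the forms
\begin{equation}
\label{span}
(t/s)'\,s^2(dx)^2,
\end{equation}
where $s,t$ run through a basis of $H^0(K-F)$. The hyperelliptic count is that
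of \cite{cf}, Proposition 4.2.

\begin{PROP}
If $X$ is hyperelliptic of genus $g\geq3$, then $\mu_2$ has rank $2g-5$.
\end{PROP}

\begin{proof}
The space $H^0(K-F)$ has a basis $x^i\alpha$, $0\leq i\leq g-2$. Then
(\ref{span}) gives $(j-i)x^{i+j-1}\alpha^2(dx)^2$ for $i<j$, and the exponents
which occur are $0,\dots,2g-6$.
\end{proof}

For the cyclic covers $y^3=\prod(x-t_i)$, Lacopo (\cite{la}) makes a similar
count, separating the terms by the action of $\mathbb Z/3$. The next lemma
separates them on every trigonal curve. By Maroni's theorem (\cite{ma}),
$H^0(K)$ has a basis
$$\alpha,x\alpha,\dots,x^k\alpha,\quad\beta,x\beta,\dots,x^l\beta,$$
with $k+l=g-2$ and $(g-4)/3\leq k\leq l$. Put $y=\beta/\alpha$.

\begin{LEM}
\label{ricc}
If $a,b,c,e\in\C[x]$ satisfy $ey'=a+by+cy^2$ and $\deg e\leq g+1$, then they are
all zero.
\end{LEM}

\begin{proof}
Let $q$ be a ramification point of $x$. As $|K|$ has no base points, $\alpha$
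and $\beta$ do not both vanish at $q$. Exchanging them replaces $y$ by $v=1/y$,
which satisfies $-ev'=c+bv+av^2$, so we may assume $\alpha(q)\neq0$. Near $q$
the canonical embedding is given by polynomials in $x$ and $y$. Since $dx$
vanishes at $q$, $dy$ does not. Thus $y$ is regular at $q$ while $y'$ has a
pole, and so $e(x(q))=0$.

The ramification divisor has degree $2g+4$ and each fibre contributes at most 2.
So $e$ has at least $g+2$ roots, and $e=0$. Finally $x$ and $y$ generate the
function field of $X$, so $1,y,y^2$ are independent over $\C(x)$.
\end{proof}

\begin{TEO}
If $X$ is trigonal of genus $g\geq8$, then $\mu_2$ has rank $4g-18$. In
particular the rank is at least $4g-18$ for the general curve of genus $g\geq8$.
\end{TEO}

\begin{proof}
We have $k\geq2$, and the $g-2$ forms $x^i\alpha$ $(i<k)$, $x^j\beta$ $(j<l)$
are a basis of $H^0(K-F)$. After division by $\alpha^2(dx)^2$, the forms
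(\ref{span}) become
$$\begin{array}{ll}
(j-i)x^{i+j-1}, & 0\leq i<j<k,\\
(j-i)x^{i+j-1}y^2, & 0\leq i<j<l,\\
x^{i+j}y'+(j-i)x^{i+j-1}y,\quad & 0\leq i<k,\ 0\leq j<l.
\end{array}$$
By Lemma \ref{ricc} the monomials in $x,y,y'$ which occur are linearly
independent. The first two rows contribute $2k-3$ and $2l-3$ to the rank. In
the third row fix $m=i+j$. There is one pair $(i,j)$ if $m=0$ or $m=g-4$. For
$0<m<g-4$ there are at least two, and they span
$\langle x^my',x^{m-1}y\rangle$. So the rank is
$$(2k-3)+(2l-3)+2+2(g-5)=4g-18 .$$
Remark \ref{semi} gives the second assertion.
\end{proof}

\section{Base points}

We come to the main theorem. Throughout this section $X$ is a curve of genus
$g\geq5$ which is neither hyperelliptic nor trigonal, and $P$ is any point of
$X$.

\begin{TEO}
\label{main}
There is a quadric $Q\in I_2(K)$ with $\mu_2(Q)(P)\neq0$. Thus the image of
$\mu_2$ has no base points.
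\end{TEO}

Put $L=K-2P$. No divisor of degree at most 3 on $X$ moves, so Riemann--Roch
gives
\begin{equation}
\label{rr}
h^0(L)=g-2,\qquad h^0(L-q)=g-3\quad\text{for all }q\in X.
\end{equation}
We use Clifford's theorem in the following form (\cite{ha}, IV.5.4): on a
non-hyperelliptic curve, an effective special divisor $B$ with $0<\deg B<2g-2$
satisfies $\deg B\geq2h^0(B)-1$.

\begin{LEM}
\label{split}
There are no nonzero effective divisors $A,B$ with $A+B\in|L|$ and
$h^0(A)+h^0(B)\geq g-1$.
\end{LEM}

\begin{proof}
Suppose there are, and take such a pair with $\deg A$ minimal.

Assume that $h^0(A)\geq3$. Moving $A$ in its linear system, we can make it
contain a point of $B$ and a point outside $B$. Let $A'=\min(A,B)$ and
$B'=\max(A,B)$, taken coefficient by coefficient. Then $0<A'<A$ and
$A'+B'=A+B$. As spaces of rational functions,
$$H^0(A')=H^0(A)\cap H^0(B),\qquad H^0(B')\supset H^0(A)+H^0(B).$$
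So $h^0(A')+h^0(B')\geq h^0(A)+h^0(B)$, against minimality. Hence
$h^0(A)\leq2$.

The divisor $B$ is special, since $K-B\sim A+2P$. By Clifford's theorem,
$$\deg A=2g-4-\deg B\leq2g-3-2h^0(B)\leq2h^0(A)-1 .$$
If $h^0(A)=2$, then $A$ is a moving divisor of degree at most 3, which is
excluded. If $h^0(A)=1$, then $A$ is a point and $h^0(L-A)=h^0(B)\geq g-2$,
against (\ref{rr}).
\end{proof}

\begin{PROP}
\label{mult}
The multiplication map $H^0(L)\otimes H^0(K)\rightarrow H^0(K+L)$ is surjective.
\end{PROP}

\begin{proof}
Suppose that a nonzero linear form $\lambda$ on $H^0(K+L)$ vanishes on the
image. By Serre duality $\lambda\in H^1(-L)=\mathrm{Ext}^1(L,\cO_X)$, so it
defines a nonsplit extension
$$0\rightarrow\cO_X\rightarrow E\rightarrow L\rightarrow0 .$$
The coboundary $H^0(L)\rightarrow H^1(\cO_X)=H^0(K)^*$ is, up to sign, the
pairing $(\sigma,\tau)\mapsto\lambda(\sigma\tau)$, which is zero. Hence
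$h^0(E)=g-1>2$. As $E$ has rank 2, it has a nonzero section $s$ whose divisor of
zeros $A$ is nonzero.

A nonzero section of the subbundle $\cO_X$ vanishes nowhere, so $s$ has nonzero
image in $H^0(L)$. The divisor of this image is $A+B$ with $B\geq0$. Moreover
$B\neq0$, for otherwise $\cO_X(A)\xrightarrow{s}E\rightarrow L$ would be an
isomorphism and the extension would split. Since $\det E=L$, the section $s$
gives an exact sequence
$$0\rightarrow\cO_X(A)\rightarrow E\rightarrow\cO_X(B)\rightarrow0 .$$
Therefore $h^0(A)+h^0(B)\geq h^0(E)=g-1$, contradicting Lemma \ref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $h^0(K-P)=g-1>h^0(K-2P)$, there is a holomorphic form $\omega$ with a
simple zero at $P$; write $\omega=f\,dz$ near $P$. Then
$\omega^2\in H^0(2K-2P)$, so by Proposition \ref{mult}
$$\omega^2=\sum_i\sigma_i\tau_i,\qquad\sigma_i\in H^0(K-2P),\quad
\tau_i\in H^0(K).$$
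Thus $Q=\omega\odot\omega-\sum_i\sigma_i\odot\tau_i$ belongs to $I_2(K)$. Each
$\sigma_i$ vanishes twice at $P$, so only the term $\omega\odot\omega$
contributes to (\ref{def}) at $P$, and
$$\mu_2(Q)(P)=-f'(P)^2\,(dz)^4\neq0 .$$
\end{proof}

\begin{REM}
The proof in \cite{cf} yields a quadric of rank at most 4, although the theorem
there does not assert this. Our construction does not control the rank. The
refinement follows from Theorem \ref{main} by linearity, given Green's theorem
that such quadrics span $I_2(K)$ (\cite{Gre}).
\end{REM}

\end{document}
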